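\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[hscale=0.72,vscale=0.77,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Wedge}{\bigwedge\nolimits}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Symp}{Sp}
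\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Topological Noetherianity of tame representations]{Topological Noetherianity of the tame representations of infinite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in characteristic zero the dual of every finitely generated tame representation of an infinite classical group is topologically Noetherian, and that so is its countable power up to permutations. This covers the full infinite spin representation and the limit of the middle exterior powers of orthogonal spaces, two cases left open by Chiu, Draisma, Eggermont, Seynnaeve and Tairi. The dual of an irreducible representation with an extremal weight turns out to be Noetherian exactly when that weight is bounded. In every positive characteristic, the theorem remains true for the spin representation but fails in general.
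\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aim of this paper and main theorem}

Let $K$ be an algebraically closed field, and let $G=\bigcup_n G_n$ be the infinite general linear, symplectic or spin group over $K$. For a representation $M$ of $G$ we regard $M^*$ as the scheme $\Spec(\Sym M)$. It is \emph{topologically $G$-Noetherian} if its $G$-stable closed subsets satisfy the descending chain condition.

Chiu, Draisma, Eggermont, Seynnaeve and Tairi \cite{CDEST} proved this property, in characteristic zero, when $M$ is one of the two infinite half-spin representations $\Delta^\pm$. They left it open for the spin representation $\Delta=\Delta^+\oplus\Delta^-$, and for the inverse limit $\varprojlim_n\Wedge^nV_n$ and each of its two halves, where $V_n$ is an orthogonal space of dimension $2n$; see \cite[Remark 4.9]{CDEST}. Danelon \cite{Dan26} conjectured that infinite powers of half-spin varieties are Noetherian up to the spin group and permutations of the factors.

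We settle all of these questions with one theorem. The group $G$ contains the special linear group of a space $E$ with basis $e_1,e_2,\ldots$. For $I\subseteq\N$ put $E_I:=\langle e_i\mid i\in I\rangle$. A \emph{block subgroup} of $G$ is a subgroup
\[
 \SL(E_{I_1})\times\cdots\times\SL(E_{I_t}),
\]
where $I_1,\ldots,I_t$ are disjoint infinite sets whose union is cofinite in $\N$. We call a representation \emph{tame} if each of its vectors is fixed by some block subgroup. The standard and spin representations are tame, and tameness passes to direct sums, tensor products and subquotients. Write $\fS$ for the group of finitary permutations of $\N$.

\begin{theorem}\label{thm:main}
Suppose that $K$ has characteristic zero, and let $M$ be a finitely generated tame representation of $G$. Then $M^*$ is topologically $G$-Noetherian. Moreover, $(M^*)^\N$ is topologically $\fS\times G$-Noetherian, where $\fS$ permutes the factors and $G$ acts diagonally.
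\end{theorem}

Finite generation is necessary, since an ascending chain of subrepresentations gives a descending chain of annihilators. The next two theorems show that the other two hypotheses cannot be dropped either. The first concerns the direct limit $L(\lambda)$ of the irreducible $G_n$-representations with extremal weights $(\lambda_1,\ldots,\lambda_n)$, for an arbitrary integral weight $\lambda=(\lambda_1,\lambda_2,\ldots)$. The half-spin representations are the cases $\lambda=(\pm\frac12,\frac12,\frac12,\ldots)$.

\begin{theorem}\label{thm:weights}
In characteristic zero, $L(\lambda)^*$ is topologically $G$-Noetherian if and only if the sequence $\lambda$ is bounded.
\end{theorem}

\begin{theorem}\label{thm:charp}
Suppose that $K$ has characteristic $p>0$, and let $G_n=\Spin(2n)$.
\begin{enumerate}
\item Both conclusions of Theorem~\ref{thm:main} hold for $M=\Delta^{\oplus r}$, for every $r$.
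\item Both fail for some cyclic subrepresentation $M$ of the tame representation $\Sym^p\Delta^+\otimes\Sym^p\Delta^+$.
\end{enumerate}
\end{theorem}

As an application in finite dimensions, the $k$-th secant varieties of the Lagrangian Grassmannians, and of the maximal orthogonal Grassmannians in their Pl\"ucker embeddings, are defined set-theoretically in a degree that depends only on $k$; see Corollary~\ref{cor:secant}.

\subsection{Relations to earlier work}

Topological Noetherianity was proved for polynomial representations by Draisma \cite{Dra19} and for algebraic representations by Eggermont and Snowden \cite{ES22}. Beyond these, it was known for one copy of the infinite wedge, by Nekrasov \cite{Nek20} following Draisma and Eggermont \cite{DE18}, and for one half-spin representation \cite{CDEST}. Countable powers were treated for polynomial representations in \cite{CDDEF} and for algebraic representations in \cite{Dan26}. All these representations are tame. Our proof uses none of these theorems, so over algebraically closed fields of characteristic zero it also gives a new proof of them.

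From \cite{DE18,CDEST} we take the idea of eliminating variables by acting on an equation with the Lie algebra. For a half-spin representation, one equation eliminates all variables of high order. For $\Delta$ this is no longer so, and we work instead with the module of leading parts of all equations of a prime ideal.

The overall plan is modelled on characteristic sets and the Ritt--Raudenbush basis theorem in differential algebra \cite{Rit50}. The use of Higman's lemma for leading terms goes back to Cohen \cite{Coh67}; see also \cite{AH07}. It is combined with a Reynolds operator in \cite{Dra10}, and recently in \cite{Kho26} for an algebra closely related to the one in \S\ref{ss:graded}. Our treatment of powers splits a configuration into finitely many exceptional points and a dense remainder, in the spirit of \cite{NS20}. The search for Theorem~\ref{thm:charp}(2) was prompted by Ganapathy's non-Noetherian $\GL$-algebras in characteristic two \cite{Gan24}.

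\subsection{Organisation of this paper}

Tame representations and the combinatorics that we need are the subject of \S\ref{s:tame}. In \S\ref{s:generic} we reduce Noetherianity, in any characteristic, to a statement about a single stable prime ideal, and we obtain Theorem~\ref{thm:charp}(1). In \S\ref{s:main} we verify that statement for tame representations, which proves Theorem~\ref{thm:main}. Finite-dimensional consequences follow in \S\ref{s:applications}, and the two negative results in \S\ref{s:negative}.

\section{Tame representations and good bases}\label{s:tame}

\subsection{The infinite classical groups}

We write $\N=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. Let $E_n$ and $F_n$ be dual spaces with dual bases $e_1,\ldots,e_n$ and $f_1,\ldots,f_n$, and put $V_n:=E_n\oplus F_n$. For $n\geq3$, the group $G_n$ is $\GL(E_n)$, or $\Symp(V_n)$, or $\Spin(V_n)$, for the natural forms on $V_n$. We also allow the odd spin groups, in which case $V_n$ has one further basis vector $e_0$. Representations of special orthogonal groups are viewed as representations of spin groups.

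Let $\fg_n$ be the Lie algebra of $G_n$, and let $E,F,V,G,\fg$ be the unions over all $n$. Since $\fg_n$ is $E_n\otimes F_n$, $\Sym^2V_n$ or $\Wedge^2V_n$, there is a $G$-equivariant surjection
\[
 \theta:V\otimes V\to\fg \quad\text{with}\quad \theta(V_n\otimes V_n)=\fg_n.
\]
The simply connected group $\SL(E_n)$ embeds naturally into $G_n$ in every case.

A \emph{representation} of $G$ is always assumed to be, for each $n$, a union of finite-dimensional algebraic $G_n$-representations. A \emph{$G$-algebra} is a commutative $K$-algebra that is a representation on which $G$ acts by algebra automorphisms. A \emph{$G$-domain} is a $G$-algebra that is a domain. In characteristic zero, subrepresentations are the same as $\fg$-submodules, and $\fg$ acts on $G$-algebras by derivations. For a prime ideal $P$ of a ring $T$ we put $\kappa(P):=\Frac(T/P)$.

\subsection{Examples of tame representations}

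Any two block subgroups contain a common third. If a vector $m$ is fixed by the block subgroup given by the sets $I_a$, and $g\in G_n$, then $gm$ is fixed by the one given by the sets $I_a\setminus[n]$. So a representation is tame as soon as it is generated by vectors that are fixed by block subgroups.

\begin{example}\label{ex:spin}
Let $G_n=\Spin(2n)$, in any characteristic. The \emph{spin representation} is $\Delta:=\Wedge F$, with basis $x_J:=\bigwedge_{j\in J}f_j$ for finite $J\subseteq\N$. Let $f_i$ act on $\Delta$ by multiplication and $e_i$ by contraction. The root subgroups of $G$ act by the operators
\[
 1+t\,ab \qquad (t\in K,\ a\in\{e_i,f_i\},\ b\in\{e_j,f_j\},\ i\neq j).
\]
The Weyl group permutes the lines $Kx_J$ through the maps $J\mapsto\sigma(J)\triangle D$, where $\sigma\in\fS$, the set $D$ has even size, and $\triangle$ is the symmetric difference. The even and odd parts of $\Delta$ are $\Delta^+$ and $\Delta^-$. In the model of \cite{CDEST}, $x_J$ is a multiple of the infinite product $e_{\N\setminus J}$. It is fixed by $\SL(E_{\N\setminus J})$, so $\Delta$ is tame, and $\Delta$ is generated by $x_\emptyset$ and $x_{\{1\}}$.
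\end{example}

\begin{example}\label{ex:extremal}
Assume characteristic zero. An \emph{integral weight} is a sequence $\lambda$ in $\Z^\N$ or, for spin groups, in $(\frac12+\Z)^\N$. Let $L_n(\lambda)$ be the irreducible $G_n$-representation whose highest weight is Weyl conjugate to $(\lambda_1,\ldots,\lambda_n)$, and let $v_\lambda$ be a nonzero vector of the latter weight. In $L_{n+1}(\lambda)$, this vector generates a copy of $L_n(\lambda)$ under $G_n$, and we put $L(\lambda):=\bigcup_nL_n(\lambda)$.

If $\lambda$ is constant on $I$, then $\SL(E_I)$ fixes $v_\lambda$. A bounded $\lambda$ takes finitely many values, so then $L(\lambda)$ is tame and cyclic. For instance, the infinite wedge is the representation $L(1,0,1,0,\ldots)$ of the general linear group.
\end{example}

\begin{example}\label{ex:wedge}
For $G_n=\Spin(2n)$ in characteristic zero, $\Wedge^nV_n$ is the sum of two irreducible representations, generated by $e_1\wedge e_2\wedge\cdots\wedge e_n$ and $f_1\wedge e_2\wedge\cdots\wedge e_n$. The direct limit along the maps $\omega\mapsto\omega\wedge e_{n+1}$ is therefore $L(1,1,1,\ldots)\oplus L(-1,1,1,\ldots)$, which is finitely generated and tame. Its dual is the space $\varprojlim_n\Wedge^nV_n$ of the introduction.
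\end{example}

\subsection{Words}\label{ss:words}

A quasi-order is a \emph{well-quasi-order} if every subset $X$ has a finite subset such that each element of $X$ lies above one of its members. The intersection of two well-quasi-orders on a set is again one.

Fix a finite, totally ordered set of \emph{colours} and a finite, totally ordered alphabet with least letter $0$. A \emph{word} is a sequence $w=(w_0;w_1,w_2,\ldots)$, where $w_0$ is a colour and $w_1,w_2,\ldots$ are letters, almost all $0$. Its \emph{length} $\ell(w)$ is the least $\ell\geq0$ such that $w_j=0$ for all $j>\ell$. We order words totally by comparing them in the last position where they differ. A word $w$ has finitely many predecessors, all of length at most $\ell(w)$.

Write $v\preceq w$ if $v_0=w_0$ and there is a strictly increasing map $\pi:[\ell(v)]\to\N$ with $w_{\pi(j)}=v_j$ for all $j$. Higman's lemma \cite{Hig52}, which says that finite strings over a finite alphabet are well-quasi-ordered by the subsequence relation, shows that $\preceq$ is a well-quasi-order.

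Given $v\preceq w$, such a map $\pi$, and a word $u\leq v$, let $\iota(u)$ be the word of colour $u_0$ that has $u_j$ in position $\pi(j)$ for $j\in[\ell(v)]$ and the letters of $w$ in the other positions. Then
\begin{equation}\label{eq:insert}
 \iota(v)=w \quad\text{and}\quad \iota(u)<w \text{ for all } u<v.
\end{equation}

\subsection{Good bases}

\begin{definition}
Let a group $\Gamma$ act linearly on a vector space. A finite or infinite basis $x_1,x_2,\ldots$ is \emph{good} if the indices carry a well-quasi-order $\preceq$ with the following property. Whenever $v\preceq w$, some $\gamma\in\Gamma$ maps $x_v$ to a nonzero multiple of $x_w$ and maps $\langle x_u\mid u<v\rangle$ into $\langle x_u\mid u<w\rangle$.
\end{definition}

\begin{lemma}\label{lm:good}
The following have good bases:
\begin{enumerate}
\item the representation $\Delta^{\oplus r}$ of the spin group;
\item the permutation module of $\fS$ on a finite disjoint union of sets of the form $\N^m$, $m\geq0$.
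\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we index the standard basis by words, order it accordingly, and use \eqref{eq:insert}. For $v\preceq w$, let $\sigma\in\fS$ be an extension of $\pi$.

(1) Encode the vector $x_J$ in the $a$-th summand by the colour $a$ and the indicator sequence of $J$. Refine $\preceq$ by requiring that the numbers of ones have the same parity. If $v\preceq w$, then the set $D$ of positions outside the image of $\pi$ where $w$ has a one is of even size. A representative of the Weyl group element $J\mapsto\sigma(J)\triangle D$ maps $x_u$ to a nonzero multiple of $x_{\iota(u)}$ for all $u\leq v$.

(2) Encode the tuple $(i_1,\ldots,i_m)$ in the $a$-th set by the colour $a$ and the letters $w_j:=\{k\mid i_k=j\}$, with $\emptyset$ as least letter. Each $k\in[m]$ occurs exactly once. So if $v\preceq w$, then all letters of $w$ outside the image of $\pi$ are empty, and $\sigma x_u=x_{\iota(u)}$ for all basis indices $u\leq v$.
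\end{proof}

\section{Generic presentations}\label{s:generic}

In this section the characteristic of $K$ is arbitrary.

\subsection{Presenting a stable prime ideal}

\begin{definition}
Let a group $\Gamma$ act on a domain $B$ by $K$-algebra automorphisms and linearly on a vector space $W$. Let $P$ be a $\Gamma$-stable prime ideal of $T:=B\otimes\Sym W$ with $P\cap B=0$. A \emph{generic $\Gamma$-presentation} of $P$ consists of a finite set $\cF\subseteq P$ and an element $h\in T\setminus P$ such that, for the multiplicative set $S$ generated by the orbit $\Gamma h$,
\begin{enumerate}
\item the ideal $S^{-1}P$ is generated by $\Gamma\cF$, and
\item $S^{-1}(T/P)$ is flat over $B$.
\end{enumerate}
A representation $M$ of $G$ has \emph{property \textup{(P)}} if, for every $G$-domain $B$, every $G$-stable prime $P\subseteq B\otimes\Sym M$ with $P\cap B=0$ has a generic $G$-presentation.
\end{definition}

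Note that $S$ is disjoint from $P$, and that both conditions survive further localisation. The base ring $B$ and the flatness condition are needed only for countable powers.

\begin{proposition}\label{prop:good}
If $W$ has a good basis for $\Gamma$, then every $P$ as above has a generic $\Gamma$-presentation.
\end{proposition}

\begin{proof}
Put $T_v:=B[x_1,\ldots,x_v]$ and $C_v:=T_v/(P\cap T_v)$, so that $C_0=B$. Call $v$ a \emph{leader} if the surjection $C_{v-1}[x_v]\to C_v$ has a nonzero kernel. In that case, let $d(v)\geq1$ be the least degree of a nonzero element of the kernel. There is a finite set $X$ of leaders such that every leader $w$ satisfies $v\preceq w$ and $d(v)\leq d(w)$ for some $v\in X$. For $v\in X$ choose $q_v\in P\cap T_v$ of degree $d(v)$ in $x_v$, with leading coefficient $h_v\in T_{v-1}\setminus P$. Put $\cF:=\{q_v\mid v\in X\}$ and $h:=\prod_{v\in X}h_v$.

For any other leader $w$, choose $v\in X$ as above and $\gamma$ as in the definition of a good basis. Then $q_w:=\gamma q_v$ lies in $P\cap T_w$ and has degree $d(v)$ in $x_w$. Its leading coefficient $h_w$ is a nonzero scalar multiple of $\gamma h_v$, so it is not in $P$. Hence $d(w)=d(v)$. If $w$ is not a leader, put $q_w:=0$ and $h_w:=1$.

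Division with remainder and the minimality of $d(w)$ give
\[
 C_w[1/h_w]=C_{w-1}[1/h_w][x_w]/(q_w)
\]
for all $w$, and this is a free module over $C_{w-1}[1/h_w]$. By induction, after inverting $h_1,\ldots,h_w$ the ideal $P\cap T_w$ is generated by $q_1,\ldots,q_w$ and $C_w$ is flat over $B$. All $h_w$ are units in $S^{-1}T$, so the proposition follows by taking the union over $w$.
\end{proof}

\subsection{From prime ideals to Noetherianity}

We have inverted infinitely many elements. This does no harm, because a stable prime that avoids $h$ avoids its whole orbit, and because connectedness provides enough stable primes.

\begin{lemma}\label{lm:primes}
Every stable radical ideal of a $G$-algebra is an intersection of stable primes.
\end{lemma}

\begin{proof}
It suffices to show that $Q':=\bigcap_{g\in G}gQ$ is prime for every prime $Q$. Suppose that $ab\in Q'$. The sets $\{g\in G_n\mid ga\in Q\}$ and $\{g\in G_n\mid gb\in Q\}$ are closed and cover the irreducible variety $G_n$, so one of them equals $G_n$. The same alternative occurs for infinitely many $n$, and hence $a\in Q'$ or $b\in Q'$.
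\end{proof}

\begin{lemma}\label{lm:compact}
Let $M$ have property \textup{(P)}, let $B$ be a $G$-domain, and let $J$ be a stable ideal of $T:=B\otimes\Sym M$. Then there are a finite set $\cG\subseteq J$ and a nonzero $b\in B$ with the following property. For every stable prime $Q$ with $\cG\subseteq Q$ and $b\notin Q$, the map $T\to\kappa(Q)$ factors as
\[
 T\to T/J\to D\to\kappa(Q)
\]
for some flat $B$-algebra $D$. In particular, $bJ\subseteq\rad(G\cG)$, the radical of the ideal generated by $G\cG$.
\end{lemma}

\begin{proof}
View subsets of $T$ as points of $\{0,1\}^T$ with the product topology. The stable primes form a closed, hence compact, subspace, and in it the sets $\{Q\mid f\in Q\}$ are open and closed. Let $\mathcal Z$ be the set of stable primes $P\supseteq J$ with $P\cap B=0$. For $P\in\mathcal Z$ choose a generic presentation $(\cF_P,h_P)$, with multiplicative set $S_P$, and consider the open neighbourhood
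\[
 O_P:=\{Q\mid \cF_P\subseteq Q,\ h_P\notin Q\}
\]
of $P$. For $Q\in O_P$, the map $T\to\kappa(Q)$ kills $G\cF_P$ and inverts $S_P$. So it factors through the flat $B$-algebra $D:=S_P^{-1}(T/P)$, in which $J$ vanishes.

The set $\mathcal Z$ is the intersection of the closed sets $\{Q\mid f\in Q\}$ for $f\in J$ and $\{Q\mid b\notin Q\}$ for $b\in B\setminus\{0\}$. By compactness, the intersection of finitely many of them lies in $\bigcup_PO_P$. This gives $\cG$ and, after taking a product, $b$. The last statement follows from Lemma~\ref{lm:primes}.
\end{proof}

Call a stable radical ideal $J\subseteq T$ \emph{saturated} if $T/J$ is torsion-free over $B$.

\begin{corollary}\label{cor:acc}
If $M$ has property \textup{(P)}, then the saturated ideals of $B\otimes\Sym M$ satisfy the ascending chain condition. In particular, $M^*$ is topologically $G$-Noetherian.
\end{corollary}

\begin{proof}
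Apply Lemma~\ref{lm:compact} to the union $J$ of a chain $(J_i)_i$. Some $J_i$ contains $\cG$, hence $bJ$, and hence $J$. For the last statement take $B=K$.
\end{proof}

\subsection{Countable powers}

\begin{proposition}\label{prop:powers}
If $M^{\oplus r}$ has property \textup{(P)} for all $r$, then $(M^*)^\N$ is topologically $\fS\times G$-Noetherian.
\end{proposition}

\begin{proof}
Put $R:=\Sym M$. The coordinate ring of $(M^*)^\N$ is $\bigcup_mR^{\otimes m}$. For homomorphisms $y_1,\ldots,y_m$ from $R$ to a $K$-algebra and $f\in R^{\otimes m}$, we write $f(y_1,\ldots,y_m)$ for the image of $f$ in that algebra.

Suppose that $I_1\subsetneq I_2\subsetneq\cdots$ are $\fS\times G$-stable radical ideals, with union $I$. By Lemma~\ref{lm:primes} there are $G$-stable primes $P_j$ that contain $I_j$ but not $I$. Let $y_{j,i}:R\to\kappa(P_j)$ be the map given by the $i$-th tensor factor. We will show that $I\subseteq P_j$ for some $j$.

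\smallskip\noindent\emph{Step 1: a limit configuration.}
Fix a nonprincipal ultrafilter $\mathcal U$ on $\N$, to which ``almost all $j$'' refers. Each element $\nu=(\nu_j)_j$ of the ultrapower $\Omega:=\N^\N/\mathcal U$ gives a $G$-equivariant homomorphism $y_\nu:=(y_{j,\nu_j})_j$ from $R$ to the ultraproduct of the fields $\kappa(P_j)$. The images of these maps generate a $G$-domain $B$. Each element of $I$ lies in almost all $I_j$, and these are $\fS$-stable, so
\begin{equation}\label{eq:limit}
 f(y_{\nu^1},\ldots,y_{\nu^m})=0 \quad\text{for } f\in I\cap R^{\otimes m} \text{ and distinct } \nu^1,\ldots,\nu^m\in\Omega.
\end{equation}

For a finite set $\Phi\subseteq\Omega$, let $J_\Phi\subseteq B\otimes R$ be the ideal of elements that vanish at $y_\nu$ for all $\nu\notin\Phi$. It is saturated and grows with $\Phi$. By Corollary~\ref{cor:acc} we may choose $\Phi$ such that $J:=J_\Phi$ does not change when $\Phi$ is enlarged. Choose $\cG$ and $b$ for $J$ as in Lemma~\ref{lm:compact}. Enlarge $\Phi=\{\nu^1,\ldots,\nu^r\}$ so that $\cG\subseteq B_0\otimes R$, where $B_0$ is the image of
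\[
 a:=(y_{\nu^1},\ldots,y_{\nu^r}):R^{\otimes r}\to B.
\]
Let $J_0\subseteq B_0\otimes R$ be the ideal generated by $G\cG$, and put $C:=(B_0\otimes R)/J_0$. Tensor powers of $C$ are taken over $B_0$. The map $a$ induces maps $R^{\otimes(r+m)}\to C^{\otimes m}$.

\smallskip\noindent\emph{Step 2: for $f\in I\cap R^{\otimes(r+m)}$, some power of the image of $f$ in $C^{\otimes m}$ is $B_0$-torsion.}
Let $\kappa:=\Frac B$ and $\ol C:=(\kappa\otimes R)/\kappa J$. This is an algebra of $\kappa$-valued functions on $\Omega\setminus\Phi$. By the choice of $\Phi$, an element of $\ol C$ that vanishes outside a finite set is zero.

It follows by induction on $m$ that an element of $\ol C^{\otimes_\kappa m}$ that vanishes on all tuples of distinct points is zero. Indeed, write it as $\sum_ig_i\otimes c_i$ with linearly independent $c_i\in\ol C$. For a tuple $z$ of $m-1$ distinct points, $\sum_ig_i(z)c_i$ vanishes outside a finite set, so all $g_i(z)$ are zero.

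By \eqref{eq:limit}, $f$ therefore maps to zero in $\ol C^{\otimes_\kappa m}$. Since $bJ\subseteq\rad(G\cG)$, this algebra is the quotient of $\kappa\otimes_{B_0}C^{\otimes m}$ by an ideal of nilpotent elements. So $f$ is nilpotent in $\kappa\otimes_{B_0}C^{\otimes m}$, and hence in its subalgebra $\Frac(B_0)\otimes_{B_0}C^{\otimes m}$, as claimed.

\smallskip\noindent\emph{Step 3: specialisation.}
Let $b_0\in B_0$ be the element that Lemma~\ref{lm:compact} provides for $J_0$, and put $a_j:=(y_{j,\nu^1_j},\ldots,y_{j,\nu^r_j})$. For almost all $j$ the following hold:
\begin{enumerate}
\item the indices $\nu^1_j,\ldots,\nu^r_j$ are distinct;
\item $a_j$ factors through a map $B_0\to\kappa(P_j)$ that does not kill $b_0$;
\item for all $i\notin\{\nu^1_j,\ldots,\nu^r_j\}$, the map $(a_j,y_{j,i}):B_0\otimes R\to\kappa(P_j)$ kills $\cG$.
\end{enumerate}
The first is clear. For the second, Lemma~\ref{lm:compact} for $M^{\oplus r}$ over $K$ shows that $\ker a$ is the radical of the ideal generated by the orbits of finitely many elements. For almost all $j$, the stable prime $\ker a_j$ contains these elements and avoids a fixed lift of $b_0$. If the third failed for almost all $j$, then offending indices $i$ would define a $\nu\notin\Phi$ such that $\cG$ does not vanish at $y_\nu$, whereas $\cG\subseteq J_\Phi$.

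Fix such a $j$. The kernel of each map in (3) is a stable prime that contains $J_0$ and avoids $b_0$. So that map factors through $C\to D_i$ for some flat $B_0$-algebra $D_i$. Now the image in $\kappa(P_j)$ of any element of $I$ has the form $f(a_j,y_{j,i_1},\ldots,y_{j,i_m})$, with $f\in I\cap R^{\otimes(r+m)}$ and $i_1,\ldots,i_m$ as in (3). This evaluation factors through
\[
 C^{\otimes m}\to D_{i_1}\otimes_{B_0}\cdots\otimes_{B_0}D_{i_m}.
\]
The algebra on the right is flat, hence torsion-free, over $B_0$. By Step 2, $f$ is nilpotent in it, and so it vanishes in $\kappa(P_j)$. Thus $I\subseteq P_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charp}(1)]
By Lemma~\ref{lm:good}(1) and Proposition~\ref{prop:good}, all $\Delta^{\oplus r}$ have property (P). Apply Corollary~\ref{cor:acc} and Proposition~\ref{prop:powers}.
\end{proof}

\section{Noetherianity of tame representations}\label{s:main}

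In this section $K$ has characteristic zero. By Corollary~\ref{cor:acc} and Proposition~\ref{prop:powers}, Theorem~\ref{thm:main} is a consequence of the following result.

\begin{theorem}\label{thm:P}
Every finitely generated tame representation $M$ has property \textup{(P)}.
\end{theorem}

Here is the plan. We filter $M$ by the number of Lie algebra elements needed to reach a vector from the generators, and think of this number as the order of a derivative. Equations of bounded order are handled by Proposition~\ref{prop:good}. The leading parts of all equations form a module, which we show to be generated in bounded order. Above that order, all equations then arise by differentiation.

\subsection{The filtration}\label{ss:filtration}

Choose a finite-dimensional subspace $M_0$ that generates $M$, and a block subgroup $H=\prod_{a=1}^t\SL(E_{I_a})$ that fixes $M_0$ pointwise. Put
\[
 M_{-1}:=0,\qquad M_{k+1}:=M_k+\fg M_k\ \ (k\geq0),\qquad \ol M_k:=M_k/M_{k-1},\qquad \ol M:=\bigoplus_{k\geq0}\ol M_k.
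\]
The spaces $M_k$ are $H$-stable and exhaust $M$. The space $\ol M$ is a graded $\Sym\fg$-module generated by $M_0$. Through $\theta$ we regard it as a module over $A:=\Sym(V\otimes V)$.

Split each $I_a$ into two infinite sets, and identify each of these with $\N$. Let $\fS$ permute all $2t$ copies of $\N$ simultaneously. The resulting permutation of each $I_a$ is even, so the permutation matrices form a subgroup $\Sigma\cong\fS$ of $H$. It permutes the basis of $V$, which as a $\Sigma$-set consists of finitely many fixed points and finitely many copies of $\N$.

\begin{lemma}\label{lm:nilpotent}
There is a $d$ such that $(u\otimes v)^{d+1}\in A$ annihilates $\ol M$ for all $u,v\in V$.
\end{lemma}

\begin{proof}
Choose four elements in each $I_a$, and choose $n$ such that $[n]$ contains these elements and the complement of $\bigcup_aI_a$. We claim that for all $u,v\in V$ there is a $g\in H$ with $gu,gv\in V_n$.

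This can be arranged one block at a time. The components of $u,v$ in the $a$-th block are two vectors in $E_I$ and two linear forms on $E_I$, for some finite $I\subseteq I_a$ containing the four chosen elements. Write $E_I=E'\oplus E''$, where $E'$ has dimension four and contains both vectors, and both forms vanish on $E''$. Some element of $\SL(E_I)$ maps $E'$ to the span of the four chosen basis vectors and $E''$ to the span of the others. This proves the claim.

Let $d$ be the dimension of the $G_n$-representation generated by $M_0$. Put $\xi:=\theta(u\otimes v)$ and $\xi':=\theta(gu\otimes gv)\in\fg_n$. For $m\in M_0$, the Cayley--Hamilton theorem gives $(\xi')^{d+1}m\in M_d$. Since $g$ fixes $m$ and preserves $M_d$, also $\xi^{d+1}m\in M_d$. So $(u\otimes v)^{d+1}$ annihilates the generators of $\ol M$, and $A$ is commutative.
\end{proof}

\subsection{Submodules of the graded module}\label{ss:graded}

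Let $Z$ be a vector space of dimension $d$, and consider the exterior algebra and its central subalgebra of invariants
\[
 Y:=\Wedge\big((V\otimes Z)\oplus(V\otimes Z^*)\big),\qquad \ol A:=Y^{\GL(Z)}.
\]
For dual bases $z_i,z_i^*$, the rule $u\otimes v\mapsto\sum_i(u\otimes z_i)\wedge(v\otimes z_i^*)$ defines a $\GL(V)\times\GL(V)$-equivariant homomorphism $A\to\ol A$. It is surjective by the first fundamental theorem of invariant theory \cite[Theorem 2]{How89}. In terms of Schur functors, the Cauchy formulas give the multiplicity-free decompositions
\[
 A=\bigoplus_\mu\mathbb S_\mu V\otimes\mathbb S_\mu V \quad\text{and}\quad \ol A\cong\bigoplus_{\mu_1\leq d}\mathbb S_\mu V\otimes\mathbb S_\mu V.
\]
So the kernel is the sum of the terms with $\mu_1>d$. By \cite[Theorem 4.1]{DEP80}, the ideal of $A$ generated by the term of a partition is the sum of the terms of all partitions containing it. Hence the kernel is generated by $\Sym^{d+1}V\otimes\Sym^{d+1}V$, which is spanned by the elements $(u\otimes v)^{d+1}$. By Lemma~\ref{lm:nilpotent}, $\ol M$ is therefore a graded, $\Sigma$-equivariant quotient of $\ol A\otimes M_0$.

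\begin{lemma}\label{lm:module}
Let $\Sigma$ act on a domain $C$ by $K$-algebra automorphisms, and let $N\subseteq C\otimes\ol M$ be a graded, $\Sigma$-stable $C\otimes A$-submodule. Then there is a nonzero $h\in C$ such that, for $C':=C[1/\sigma h\mid\sigma\in\Sigma]$,
\begin{enumerate}
\item the $C'\otimes A$-module $C'N$ is generated in bounded degree, and
\item the $C'$-module $(C'\otimes\ol M)/C'N$ is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $N$ by its preimage, we may replace $\ol M$ by $\ol A\otimes M_0$. Put $\widetilde N:=Y\cdot N\subseteq C\otimes Y\otimes M_0$. The Reynolds operator $\rho:Y\to\ol A$ is $\ol A$-linear. So its extension to $C\otimes Y\otimes M_0$ satisfies $\rho(yn)=\rho(y)n$ for $y\in Y$ and $n\in N$. Hence $\rho(\widetilde N)=N$, and the $C$-module $(C\otimes\ol M)/N$ is a direct summand of $(C\otimes Y\otimes M_0)/\widetilde N$.

The exterior algebra $Y$ has finitely many $\Sigma$-fixed generators, and further generators $y_{c,j}$, where $c$ runs over a finite set and $\Sigma$ permutes the indices $j\in\N$. We index the monomial basis of $Y\otimes M_0$ by words as in \S\ref{ss:words}. The letter in position $j$ is the set of $c$ for which $y_{c,j}$ occurs. The colour records the fixed generators that occur and the basis vector of $M_0$.

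Suppose that $v\preceq w$ via $\pi$. Apply a permutation $\sigma$ extending $\pi$, and then multiply by the monomial formed from the letters of $w$ outside the image of $\pi$. For each $u\leq v$, this sends the monomial $u$ to the monomial $\iota(u)$, up to sign. By \eqref{eq:insert}, it turns an element of $\widetilde N$ with leading word $v$ and leading coefficient $c$ into one with leading word $w$ and leading coefficient $\pm\sigma c$.

Choose nonzero $n_1,\ldots,n_s\in\widetilde N$ such that every leading word of $\widetilde N$ lies $\preceq$-above the leading word of some $n_i$. Let $h$ be the product of their leading coefficients. Every leading word of $C'\widetilde N$ is then the leading word of a monic element of the $C'\otimes Y$-module generated by the orbits $\Sigma n_i$. By division with remainder, these orbits generate $C'\widetilde N$, and the remaining words form a $C'$-basis of the quotient by $C'\widetilde N$. This proves (2).

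Finally, choose $k$ such that all $n_i$ lie in $Y\cdot N_{\leq k}$. Then $C'\widetilde N=C'Y\cdot N_{\leq k}$, and applying $\rho$ gives (1).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
Let $B$ be a $G$-domain and let $P\subseteq T:=B\otimes\Sym M$ be a stable prime with $P\cap B=0$. Put
\[
 T_k:=B\otimes\Sym M_k,\qquad P_k:=P\cap T_k,\qquad C_k:=T_k/P_k\subseteq\kappa:=\kappa(P).
\]

\smallskip\noindent\emph{Step 1: symbols.}
Let $(x_i)_i$ be a basis of $M_k$. The \emph{symbol} $s_k(f)$ of $f\in T_k$ is the image of the differential $\sum_i\frac{\partial f}{\partial x_i}\otimes x_i$ in $C_k\otimes\ol M_k$. The map $s_k$ does not depend on the basis and is $\Sigma$-equivariant. For $\xi\in\fg$ we have
\[
 \xi f=f^\xi+\sum_i\frac{\partial f}{\partial x_i}\cdot\xi x_i,
\]
where $f^\xi\in T_k$ is obtained by applying $\xi$ to the coefficients in $B$. So $\xi f$ lies in $T_k+T_kM_{k+1}$, and
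\begin{equation}\label{eq:symbol}
 s_{k+1}(\xi f)=\xi\cdot s_k(f),
\end{equation}
where on the right $\xi$ acts on $\ol M$ only.

Let $N_k\subseteq\kappa\otimes\ol M_k$ be the $\kappa$-span of $s_k(P_k)$. By \eqref{eq:symbol}, $\bigoplus_kN_k$ is a $\Sigma$-stable $\kappa\otimes A$-module. Lemma~\ref{lm:module}(1) with $C=\kappa$ gives an $l\geq0$ such that
\begin{equation}\label{eq:generated}
 N_k=A_{k-l}\cdot N_l \quad\text{for all } k\geq l.
\end{equation}

\smallskip\noindent\emph{Step 2: the presentation.}
As a $\Sigma$-module, $M_l$ is a quotient of $\bigoplus_{j\leq l}V^{\otimes2j}\otimes M_0$, which has a good basis by Lemma~\ref{lm:good}(2). We apply Proposition~\ref{prop:good} to the preimage of $P_l$ and take images. This gives a generic $\Sigma$-presentation $(\cF,h)$ of $P_l\subseteq T_l$.

Let $N'\subseteq C_l\otimes\ol M$ be the $C_l\otimes A$-module generated by $s_l(P_l)$. We multiply $h$ by a lift of the element that Lemma~\ref{lm:module} provides for $N'$. Let $S\subseteq T_l$ be the multiplicative set generated by $\Sigma h$, and put $D_k:=S^{-1}C_k$ for $k\geq l$. Then $D_l$ is flat over $B$, and
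\begin{equation}\label{eq:projective}
 (D_l\otimes\ol M_k)/D_lN'_k \text{ is a projective $D_l$-module for every } k.
\end{equation}

Let $\mathfrak a$ be the ideal of all $f\in T$ that some product of elements of $Gh$ multiplies into the ideal generated by $G\cF$. It is $G$-stable, hence $\fg$-stable, and it contains $P_l$. We will show by induction on $k>l$ that $P_k\subseteq\mathfrak a$ and that $D_k$ is flat over $D_{k-1}$. Taking the union over $k$ and localising further then shows that $(\cF,h)$ is a generic $G$-presentation of $P$.

\smallskip\noindent\emph{Step 3: the differentiated equations.}
Fix $k>l$ and write $D:=D_{k-1}$. Choose a complement $W$ of $M_{k-1}$ in $M_k$, and identify it with $\ol M_k$. Let $\ol P$ be the kernel of the surjection $D\otimes\Sym W\to D_k$. It is the image of $S^{-1}P_k$, and $\ol P\cap D=0$. Let $\Lambda\subseteq\ol P$ be the $D$-span of the images of the elements
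\[
 \xi_1\cdots\xi_{k-l}f\in\mathfrak a\cap P_k \qquad (\xi_i\in\fg,\ f\in P_l).
\]
By Step 1 these have degree at most one in $W$, and their linear parts are their symbols. So the linear parts of the elements of $\Lambda$ form the module $\Lambda':=DN'_k\subseteq D\otimes W$. The map $\Lambda\to\Lambda'$ is bijective because $\Lambda\cap D=0$. Moreover, $\kappa\Lambda'=N_k$ by \eqref{eq:generated}.

By \eqref{eq:projective} and base change, $D\otimes W=\Lambda'\oplus W'$ for a projective $D$-module $W'$. The equations in $\Lambda$ set each element of $\Lambda'$ equal to an element of $D$, so
\[
 D\otimes\Sym W=(\Lambda)\oplus\Sym_DW'.
\]
It remains to prove that $\ol P\cap\Sym_DW'=0$. Indeed, then $\ol P=(\Lambda)$, so that $S^{-1}P_k$ is generated by $P_{k-1}$ and elements of $\mathfrak a$, and $D_k\cong\Sym_DW'$ is flat over $D$.

\smallskip\noindent\emph{Step 4: there are no other equations.}
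Suppose that $q$ is a nonzero element of $\ol P\cap\Sym_DW'$ of least degree. That degree is positive. After multiplying by an element of $S$, we may assume that $q$ is the image of some $f\in P_k$.

A $D$-linear form $\varphi$ on $W'$, extended by zero on $\Lambda'$, defines a derivation $\partial_\varphi$ of $D\otimes\Sym W$. Since $W'$ is projective, it has a dual basis $(w_i,\varphi_i)_i$, and $\sum_iw_i\partial_{\varphi_i}$ is the Euler operator on $\Sym_DW'$. As the characteristic is zero, $\partial_\varphi q\neq0$ for some $\varphi$. By minimality of the degree, $\partial_\varphi q\notin\ol P$.

On the other hand, the image of $\partial_\varphi q$ in $\kappa$ is $\varphi(s_k(f))$, where $\varphi$ is extended $\kappa$-linearly. This is zero, since $s_k(f)\in N_k=\kappa\Lambda'$. The contradiction completes the proof.
\end{proof}

\section{Finite-dimensional varieties and applications}\label{s:applications}

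We remain in characteristic zero. Let $M$ be a finitely generated tame representation, written as an increasing union of finite-dimensional $G_n$-representations $M_{(n)}$. Let $\pi_n:M_{(n+1)}^*\to M_{(n)}^*$ be the restriction map, and fix a linear section $\tau_n$ of it. The following definition imitates those of Pl\"ucker varieties \cite{DE18} and half-spin varieties \cite{CDEST}.

\begin{definition}
An \emph{$M$-variety} is a sequence of $G_n$-stable closed subsets $X_n\subseteq M_{(n)}^*$ such that $\pi_n(X_{n+1})\subseteq X_n$ and $\tau_n(X_n)\subseteq X_{n+1}$ for all $n$.
\end{definition}

\begin{theorem}\label{thm:varieties}
The $M$-varieties satisfy the descending chain condition. For each $M$-variety there is a $\delta$ such that every $X_n$ is the zero set of polynomials of degree at most $\delta$.
\end{theorem}

\begin{proof}
Let $I_n\subseteq\Sym M_{(n)}$ be the ideal of $X_n$. Then $I:=\bigcup_nI_n$ is a $G$-stable radical ideal of $\Sym M$. The pullbacks along the $\tau_m$ with $m\geq n$ combine to a graded retraction $\phi_n:\Sym M\to\Sym M_{(n)}$ with $\phi_n(I)=I_n$. So $I$ determines all $X_n$, and the first statement follows from Theorem~\ref{thm:main}. That theorem also gives a finite set $\cG$ with $I=\rad(G\cG)$. Then $I_n=\rad(\phi_n(G\cG))$, and we take for $\delta$ the largest degree in $\cG$.
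\end{proof}

\begin{corollary}\label{cor:secant}
Let $V_n$ be orthogonal or symplectic of dimension $2n$. For every $k$ there is a $\delta$ such that, for all $n$, the $k$-th secant variety of the Grassmannian of maximal isotropic subspaces in $\mathbb P(\Wedge^nV_n)$ is the zero set of forms of degree at most $\delta$.
\end{corollary}

\begin{proof}
Let $X_n$ be the cone over the Grassmannian and $M_{(n)}$ its linear span, which the form identifies with its dual. The direct limit $M$ along $\omega\mapsto\omega\wedge e_{n+1}$ is the representation of Example~\ref{ex:wedge} in the orthogonal case, and $L(1,1,\ldots)$ in the symplectic case. Up to signs, $\pi_n$ is contraction with $e_{n+1}$ followed by reduction modulo $e_{n+1}$, and we may take $\tau_n$ to be multiplication with $f_{n+1}$.

If $\omega$ represents a maximal isotropic space $W$, then $\pi_n(\omega)$ is zero or represents the image of $W\cap e_{n+1}^\perp$, while $\tau_n(\omega)$ represents $W\oplus Kf_{n+1}$. So $(X_n)_n$ is an $M$-variety. Since $\pi_n$ and $\tau_n$ are linear, the cones over the $k$-th secant varieties form one as well.
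\end{proof}

\section{Unbounded weights and positive characteristic}\label{s:negative}

\subsection{Unbounded weights}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
For bounded $\lambda$, apply Theorem~\ref{thm:main} and Example~\ref{ex:extremal}. Now let $\lambda$ be unbounded. For $k,c\in\N$ define weights $\omega^k$ and $\mu^c$ by
\[
 \omega^k_i:=\begin{cases}\sgn(\lambda_i)&\text{if }|\lambda_i|\geq k,\\0&\text{otherwise,}\end{cases}
 \qquad \mu^c:=\lambda-\omega^1-\cdots-\omega^c.
\]
Each arises from $\lambda$ by applying an odd, weakly increasing function to the entries. So, after truncation to $n$ entries, they all lie in any closed Weyl chamber of $G_n$ that contains $\lambda$. Hence $v_{\omega^1}\otimes\cdots\otimes v_{\omega^c}\otimes v_{\mu^c}$ generates a copy of $L(\lambda)$, and restriction gives an equivariant multilinear map
\[
 L(\omega^1)^*\times\cdots\times L(\omega^c)^*\times L(\mu^c)^*\to L(\lambda)^*.
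\]
The closures $X_c$ of the images form a descending chain of $G$-stable closed subsets.

By the Borel--Weil theorem, the corresponding map for $G_n$ is multiplication of sections of line bundles on the flag variety of $G_n$. Its image $X_{c,n}$ is closed, being the cone over the image of a product of projective spaces. So $X_{c,n}$ is the closure of the projection of $X_c$ to $L_n(\lambda)^*$. It suffices to find, for each $c\geq|\lambda_1|$, an $n$ with $X_{c,n}\neq X_{c+1,n}$.

Choose $n\geq3$ such that $|\lambda_i|\geq c+3$ for some $i\leq n$. Call a weight $\nu$ \emph{nontrivial} if $\dim L_n(\nu)>1$. The weights $\omega^{c+1},\mu^c,\mu^{c+1}$ are nontrivial, since their entries in positions $1$ and $i$ have different absolute values. For a trivial weight, nonzero sections vanish nowhere. For a nontrivial weight, the linear system has no base points and maps onto a flag variety of dimension at least two. So each of its divisors is nonzero, and by Bertini's theorem a general one is reduced and irreducible.

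Let $s$ be the number of $k\leq c$ for which $\omega^k$ is nontrivial. Then $X_{c,n}$ contains a section whose divisor has exactly $s+1$ components, counted with multiplicity. The divisor of any nonzero element of $X_{c+1,n}$ has at least $s+2$.
\end{proof}

\subsection{A counterexample in every positive characteristic}

We use the notation of Example~\ref{ex:spin}.

\begin{lemma}\label{lm:square}
In any characteristic, the representation $\Delta^+\otimes\Delta^+$ is not finitely generated.
\end{lemma}

\begin{proof}
Let $W_k$ be the span of the $x_J\otimes x_{J'}$ with $|J|+|J'|\leq k$. It is stable under the parabolic subgroup $Q_n\subseteq G_n$ generated by the torus and the operators $1+te_ie_j$ and $1+te_if_j$. Let $U_n$ be the opposite unipotent radical, generated by the $1+tf_if_j$. Since $U_nQ_n$ is dense in $G_n$, the subrepresentation generated by $W_k$ is spanned by $\bigcup_nU_nW_k$.

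Let $a\mapsto\bar a$ be the automorphism of the commutative algebra $\Delta^+\subseteq\Wedge F$ that acts as $(-1)^j$ on $\Wedge^{2j}F$. The map $a\otimes b\mapsto\bar a\wedge b$ from $\Delta^+\otimes\Delta^+$ to $\Delta^+$ is surjective. It is constant on $U_n$-orbits, because $(1-tf_if_j)(1+tf_if_j)=1$. So it sends the subrepresentation generated by $W_k$ into degrees at most $k$, and that subrepresentation is proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charp}(2)]
Below, $J$ runs over the finite subsets of $\N$ of even size and $D$ over the subsets of size two. Put
\[
 y(J,D):=x_J^{p-1}x_{J\triangle D}\in\Sym^p\Delta^+,
\]
and let $M$ be generated by $y(\emptyset,\{1,2\})\otimes x_\emptyset^p$. Let $\Delta^{(p)}\subseteq\Sym^p\Delta^+$ be the subrepresentation of $p$-th powers, which is spanned by the $x_J^p$. We claim that $M$ contains $\Delta^{(p)}\otimes\Delta^{(p)}$.

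For all $J$ and $D$ there is a root vector $\xi_{J,D}$ that maps $x_{J'}$ to $\pm x_{J'\triangle D}$ if $J'\cap D=J\cap D$, and to zero otherwise. Root vectors act on symmetric powers and tensor products by the Leibniz rule, and they preserve subrepresentations. For distinct $i,j,k$ we compute
\begin{align*}
 \xi_{J\triangle\{i,j\},\{j,k\}}\;y(J,\{i,j\})&=\pm y(J,\{i,k\}),\\
 \xi_{J,D}^{\,p-2}\;y(J,D)&=\pm(p-1)!\;y(J\triangle D,D),\\
 \xi_{J\triangle D,D}\;y(J,D)&=\pm x_J^p.
\end{align*}
By the first two formulas, repeated application of root vectors to $y(\emptyset,\{1,2\})$ yields nonzero multiples of all $y(J,D)$. By the third, it yields all $x_J^p$. Root vectors kill the second tensor factor $x_\emptyset^p$, so $M$ contains $\Delta^{(p)}\otimes x_\emptyset^p$. Acting with Weyl group representatives, we find that it contains every $\Delta^{(p)}\otimes x_J^p$. This proves the claim.

The map $a\otimes b\mapsto a^p\otimes b^p$ is an equivariant, Frobenius-semilinear bijection from $\Delta^+\otimes\Delta^+$ to $\Delta^{(p)}\otimes\Delta^{(p)}$. By Lemma~\ref{lm:square}, $M$ therefore contains an infinite, strictly ascending chain of subrepresentations. Their annihilators $X_i\subseteq M^*$ form a strictly descending chain of $G$-stable closed subsets, and the $X_i^\N$ form such a chain for $\fS\times G$.
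\end{proof}

\begin{remark}
Lemma~\ref{lm:square} also shows that Theorem~\ref{thm:main} does not extend to arbitrary stable ideals: in $\Sym(\Delta^+\oplus\Delta^+)$, the ideal generated by the part of bidegree $(1,1)$ is not generated by finitely many orbits. Our arguments do not decide whether the ideals of the secant varieties in Corollary~\ref{cor:secant} are generated in bounded degree.
\end{remark}

\end{document}
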